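\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\free}{\mathrm{F}}
\newcommand{\per}{\mathrm{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of universal finite-size scaling\\
for the hierarchical $|\varphi|^4$ model in dimensions 4 and higher}
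\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Michta, Park and Slade determined the finite-size scaling of the weakly-coupled
$n$-component hierarchical $|\varphi|^4$ model in dimensions $d\ge4$, with free and
periodic boundary conditions. They proved a non-Gaussian limit for the average field
in a critical window, a Gaussian limit above the window, and a massive Gaussian limit
in the disordered phase, with logarithmic corrections when $d=4$. We give a short,
self-contained proof of all three theorems. It rests on one estimate for the
renormalisation group map, in a weighted supremum norm on a complex strip. The
estimate allows a complex mass, so that dependence on the temperature is controlled
by Cauchy's inequality and the map never has to be differentiated. The proof works
for every block side $L\ge 2$, and gives an explicit centre for the critical window
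with free boundary conditions when $4\le d\le7$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Finite-size scaling of the \texorpdfstring{$|\varphi|^4$}{phi4} model}

In a finite volume, the phase transition of a spin system is spread over a window of
temperatures. For the $|\varphi|^4$ model at and above the upper critical dimension
$4$, the physics literature predicts the width of this window and the law of the
average field inside it; see \cite[Chapter~32]{Zinn}. Michta, Park and Slade
\cite{MPS} proved these predictions at weak coupling on the hierarchical lattice, and
determined the effect of free versus periodic boundary conditions (FBC and PBC). In a
box of side $R$, and up to logarithms when $d=4$, they found the following picture:
\begin{itemize}
\item The window has width $R^{-d/2}$. Inside it, the rescaled average field has a
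limiting density proportional to $e^{-|x|^4/4-s|x|^2/2}$.
\item The PBC window is centred at the infinite-volume critical point. The FBC window
is displaced by an amount of order $R^{-2}$.
\item At distance $R^{-2}$ above either window, the average field is asymptotically
Gaussian.
\end{itemize}

Hierarchical models were introduced by Dyson \cite{Dyson}, and their rigorous
renormalisation group (RG) analysis began with Bleher and Sinai \cite{BS}. The
marginal case, which corresponds to $d=4$, was studied by Bleher \cite{Bleher77} and
by Gaw\c{e}dzki and Kupiainen \cite{GK82}; see \cite{Bleher10} for a survey. The proof
in \cite{MPS} extends the RG method of Bauerschmidt, Brydges and Slade \cite{BBS}, and
relies on several chapters of their book. Park and Slade \cite{PS} have since extended
it to the two-point function, and Park \cite{Park} has proved scaling limits for the
Euclidean model on a torus.

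The aim of this paper is to prove the three main theorems of \cite{MPS} directly, using
only calculus and elementary complex analysis. No estimate is taken from any of the
works cited. The ideas that we borrow from them are identified in
Section~\ref{sec:guide}.

\medskip\noindent{\bf Notation.}
The relation $a\sim b$ means that $a/b\to1$, and $a\asymp b$ means that $a/b$ stays
between two positive constants. Constants $C$, and those implied by $O(\cdot)$, depend
only on $d,n,L$ unless we say otherwise. Rates of convergence may also depend on $g$.

\subsection{The hierarchical \texorpdfstring{$|\varphi|^4$}{phi4} model}

Fix integers $d\ge4$, $n\ge1$ and $L\ge2$. For $0\le j\le N$, the box
$\Lambda_N=\{0,\dots,L^N-1\}^d$ is tiled by translates of $\Lambda_j$, called
\emph{$j$-blocks}. Let $Q_j$ be the operator which replaces a field by its average on
each $j$-block, and let $P_j=Q_{j-1}-Q_j$. The hierarchical Laplacian with boundary
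condition $*\in\{\per,\free\}$ is
\begin{equation}
 -\Delta^*_N=\sum_{j=1}^N L^{-2(j-1)}P_j+q^*L^{-2N}Q_N,
 \qquad q^\per=0,\quad q^\free=q=\frac{1-L^{-d}}{1-L^{-d-2}}<1 .
\end{equation}
These are the operators of \cite{MPS}, in the form given in \cite[Section~2.1]{MPS}.
The infinite-volume Green function $\sum_{j\ge1}L^{2(j-1)}P_j$ has diagonal entry
\begin{equation}\label{eq:Green}
 (-\Delta)^{-1}_{00}=(1-L^{-d})\sum_{j\ge0}L^{-(d-2)j}.
\end{equation}
For $g>0$, $\nu\in\R$ and $\varphi:\Lambda_N\to\R^n$, let
\begin{equation}
 H^*_{\nu,N}(\varphi)=\tfrac12(\varphi,-\Delta_N^*\varphi)
 +\sum_{x\in\Lambda_N}\big(\tfrac14g|\varphi_x|^4+\tfrac12\nu|\varphi_x|^2\big).
\end{equation}
We write $\langle\cdot\rangle^*_{\nu,N}$ for expectation under the probability density
proportional to $e^{-H^*_{\nu,N}}$. The \emph{average field} is
$\Phi_N=L^{-dN}\sum_{x}\varphi_x$. The following constants are used throughout:
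\begin{equation}
 B=(n+8)(1-L^{-d}),\quad \eta=(n+2)(1-L^{-d}),\quad
 \hat\gamma=\frac{\eta}{B}=\frac{n+2}{n+8},\quad \rho=L^{4-d}.
\end{equation}

\subsection{Main results}

In all three theorems, $d\ge4$, $n\ge1$ and $L\ge2$ are arbitrary, and $g>0$ is
sufficiently small depending on $d,n,L$. The conclusions hold for both boundary
conditions, every $J\in\R^n$ and every $p\ge1$. We write $Y$ for a standard Gaussian
vector in $\R^n$.

\subsubsection{The disordered phase}

\begin{theorem}[Massive Gaussian limit]\label{thm:massive}
There exist $\nu_c\in\R$, $A_d>0$, and a positive real-analytic function $m_\eps^2$ of
$\eps\in(0,\infty)$, such that for each $\eps>0$,
\begin{equation}
 \lim_{N\to\infty}\big\langle e^{J\cdot L^{dN/2}\Phi_N}\big\rangle^*_{\nu_c+\eps,N}
 =e^{|J|^2/(2m_\eps^2)},\qquad
 \lim_{N\to\infty}L^{dNp}\big\langle|\Phi_N|^{2p}\big\rangle^*_{\nu_c+\eps,N}
 =m_\eps^{-2p}\,\E|Y|^{2p}.
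\end{equation}
As $\eps\downarrow0$,
\begin{equation}\label{eq:mass}
 m_\eps^2\sim\begin{cases}A_4^{-1}\eps(\log\eps^{-1})^{-\hat\gamma}&(d=4)\\
 A_d^{-1}\eps&(d>4).\end{cases}
\end{equation}
As $g\downarrow0$,
\begin{equation}\label{eq:amplitudes}
 A_4\sim\Big(\frac{Bg}{\log L^2}\Big)^{\hat\gamma},\qquad
 A_d=1+O(g)\quad(d>4),\qquad \nu_c\sim-(n+2)g(-\Delta)^{-1}_{00}.
\end{equation}
\end{theorem}

\subsubsection{Inside the critical window}

The scales of the problem involve $A_d$ and, for $d>4$, a constant
$g_\infty=g+O(g^2)$. Let
\begin{equation}
 v_N=\begin{cases}A_4(N\log L^2)^{\hat\gamma}L^{-2N}&(d=4)\\ A_dL^{-2N}&(d>4),\end{cases}
 \qquad
 \hat u_N=\begin{cases}(BN)^{-1}&(d=4)\\ g_\infty\rho^N&(d>4).\end{cases}
\end{equation}
The \emph{Gaussian field scale}, the \emph{large-field scale} and the \emph{window
scale} are
\begin{equation}
 \ell_N=L^{-(d-2)N/2},\qquad h_N=\hat u_N^{-1/4}\ell_N,\qquad w_N=\hat u_N^{1/2}v_N .
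\end{equation}
Thus $w_N\asymp N^{\hat\gamma-1/2}L^{-2N}$ for $d=4$, and $w_N\asymp L^{-dN/2}$ for
$d>4$. The \emph{effective critical points} are
\begin{equation}\label{eq:effcrit}
 \nu^\per_{c,N}=\nu_c,\qquad
 \nu^\free_{c,N}=\begin{cases}\nu_c-qv_N&(4\le d\le7)\\
 \nu_c-qv_N\big(1+O(L^{-7N/4})\big)&(d\ge8).\end{cases}
\end{equation}
For $s\in\R$, let $\sigma_{n,s}$ be the probability measure on $\R^n$ with density
proportional to $e^{-|x|^4/4-s|x|^2/2}$, and let $\Sigma_{n,k}(s)=\int|x|^kd\sigma_{n,s}$.

\begin{theorem}[Non-Gaussian limit]\label{thm:window}
There exist $g_\infty$ and $\nu^\free_{c,N}$ as above for which the following hold.
\begin{enumerate}
\item If $s_N\to s\in\R$, then
\begin{equation}
 \lim_{N\to\infty}\big\langle e^{J\cdot\Phi_N/h_N}\big\rangle^*_{\nu^*_{c,N}+s_Nw_N,N}
 =\int_{\R^n}e^{J\cdot x}\,d\sigma_{n,s}.
\end{equation}
\item The asymptotic formula
\begin{equation}\label{eq:windowmoments}
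 \big\langle|\Phi_N|^{2p}\big\rangle^*_{\nu^*_{c,N}+s_Nw_N,N}\sim h_N^{2p}\,\Sigma_{n,2p}(s_N)
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(a)] $s_N$ converges;
\item[(b)] $s_N\to+\infty$, with $s_N\le L^{\sqrt N}$ if $d=4$ and
$s_N\le L^{N(d-3)/2}$ if $d>4$;
\item[(c)] $s_N\to-\infty$, with $|s_N|\le(\log N)^{1/4}$ if $d=4$ and
$|s_N|\le N^{1/4}$ if $d>4$.
\end{itemize}
\end{enumerate}
\end{theorem}

\subsubsection{Above the critical window}

Let $\bar y_N=L^{\sqrt N}$ for $d=4$, and $\bar y_N=L^{N/2}$ for $d>4$.

\begin{theorem}[Gaussian limit]\label{thm:above}
The following hold with the effective critical points of Theorem~\ref{thm:window}.
\begin{enumerate}
\item If $s_N\to s\in(0,\infty)$, then
\begin{equation}
 \lim_{N\to\infty}\big\langle e^{J\cdot\Phi_N/\ell_N}\big\rangle^*_{\nu^*_{c,N}+s_Nv_N,N}
 =e^{|J|^2/(2s)}.
\end{equation}
\item If $\inf_Ns_N>0$ and $s_N\le\bar y_N$, then
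\begin{equation}
 \big\langle|\Phi_N|^{2p}\big\rangle^*_{\nu^*_{c,N}+s_Nv_N,N}
 \sim\ell_N^{2p}s_N^{-p}\,\E|Y|^{2p}.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Discussion of main results}

Theorems~\ref{thm:massive}--\ref{thm:above} contain \cite[Theorems~1.1--1.3]{MPS},
with the same scales and the same ranges of $s_N$. They are slightly stronger in three
respects.
\begin{itemize}
\item In \cite{MPS}, $L$ must be large. Here every $L\ge2$ is allowed.
\item In \cite{MPS}, the FBC shift is $qv_N(1+c^\free N^{-\hat\gamma})$ for $d=4$, with
a constant $c^\free=O(g)$, and is $qv_N(1+O(L^{-N}))$ for $d\ge6$. By
\eqref{eq:effcrit}, one can take $c^\free=0$, and no correction is needed for $d=6,7$.
\item The function $m^2_\eps$ is analytic, and not just continuously differentiable.
\end{itemize}
We still require $g$ to be small. Our argument is also specific to the hierarchical
lattice, whereas the framework of \cite{BBS} was designed with $\Z^d$ in mind.

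\subsection{Structure of proof and guide to the paper}\label{sec:guide}

The density of the average field obeys a closed recursion in $N$. We write this density
as $e^{-\mu x^2/2}(e^{-ux^4/4}+\text{remainder})$, where $\mu$ and $u$ are exact Taylor
coefficients. Three choices keep the analysis short.

\begin{enumerate}
\item \emph{The whole quadratic term joins the Gaussian integral at every step.}
The RG step is then valid for $\mu$ negative and of order $1$, as FBC requires, and also
for arbitrarily large positive $\mu$. There is no auxiliary mass in the covariance. This
removes the mass-dependent critical points and renormalised masses of
\cite[Section~3]{MPS}.

\item \emph{The remainder is measured in one norm, at the one field scale $u^{-1/4}$.}
In the variable $t=u^{1/4}x$, the norm is a supremum over a complex strip with weight
$|t|^6e^{-r|\Re t|^3}$. To leading order the RG step is $F(t)\mapsto F(M^{-1/4}t)^M$
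with $M=L^d$. The power $6>4$ makes this step a contraction. The power $3<4$ makes it
improve the decay at infinity, and the gain absorbs every polynomial or Gaussian factor
that arises. The resulting argument, in Section~\ref{sec:map}, replaces
\cite[Sections~5,~8,~9]{MPS} and the parts of \cite{BBS} used there.

\item \emph{The parameter $\nu$ is complex.}
Near the critical point, $\mu_{j+1}$ is then a holomorphic function of $\mu_j$ on a fixed
disc. Cauchy's inequality turns a bound on this function into bounds on its derivatives.
This replaces the first- and second-derivative flows of \cite[Section~7]{MPS}.
\end{enumerate}

The ingredients have a long history, and our contribution is the way they are combined.
The recursion for the density, its comparison with a running Gaussian, and the
construction of $\nu_c$ by nested sets go back to Bleher and Sinai \cite{BS}. Analyticity
in the field as a tool for RG estimates is due to Gaw\c{e}dzki and Kupiainen
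\cite{GK82,GK83}; their method was carried to massive trajectories on $\Z^4$ by Hara
\cite{Hara}. From \cite{BBS} we take the representation as an exponential plus a
remainder, and the contraction of remainders which vanish to sixth order. The coefficients
$\eta$ and $B$ also appear there. Two further ideas come from \cite{MPS}: FBC acts as a
mass at the final scale, and a decaying large-field weight propagates because the
fluctuation field has sum zero.

In Section~\ref{sec:final} we derive the recursion and state Theorem~\ref{thm:final},
which describes the density at the final scale. Section~\ref{sec:pf} deduces the main
results from it. Section~\ref{sec:flow} proves Theorem~\ref{thm:final} by iterating a
one-step estimate, Theorem~\ref{thm:step}, and Section~\ref{sec:map} proves that estimate.

\section{Integration to the final scale}\label{sec:final}

\subsection{The recursion}

For $x\in\C^n$ we write $x^2=\sum_ix_i^2$ and $x^{2k}=(x^2)^k$, while $|x|$ is the
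Hermitian norm. Let
\[
 M=L^d\ge16,\qquad \cH=\{\zeta\in(\R^n)^M:\zeta_1+\dots+\zeta_M=0\}.
\]
Note that $M\ell_1^2=L^2$ and $M\ell_1^4=\rho$. For $\nu\in\C$ and $x\in\C^n$, define
\begin{equation}\label{eq:recursion}
 Z_0(x)=e^{-\nu x^2/2-gx^4/4},\qquad
 Z_{j+1}(x)=\int_\cH e^{-|\zeta|^2/2}\prod_{i=1}^MZ_j(\ell_1x+\zeta_i)\,d\zeta .
\end{equation}

\begin{lemma}\label{lem:density}
Each $Z_j$ is entire in $(\nu,x)$ and $O(n)$-invariant in $x$. For real $\nu$, the
density of $\Phi_N/\ell_N$ under $\langle\cdot\rangle^*_{\nu,N}$ is proportional to
$e^{-q^*|x|^2/2}Z_N(x)$.
\end{lemma}

\begin{proof}
Let $\tilde Z_j(x)$ be the integral of $\exp(-H^\per_{\nu,j}(\ell_jx+\psi))$ over real
fields $\psi$ on $\Lambda_j$ with average zero, where $H^\per_{\nu,j}$ is extended as a
polynomial to complex arguments. The quartic term makes the integral converge locally
uniformly in $(\nu,x)$. Hence $\tilde Z_j$ is entire, and it is clearly $O(n)$-invariant.

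If a field $\varphi$ on $\Lambda_{j+1}$ has average $\ell_{j+1}x$, then its $j$-block
averages are $\ell_j(\ell_1x+\zeta_i)$ with $\zeta\in\cH$. Its energy $H^\per_{\nu,j+1}$
is the sum of the energies $H^\per_{\nu,j}$ of the $M$ blocks and of
\[
 \tfrac12L^{-2j}(\varphi,P_{j+1}\varphi)=\tfrac12L^{(d-2)j}\ell_j^2|\zeta|^2=\tfrac12|\zeta|^2 .
\]
By Fubini's theorem and induction, $Z_j$ is a positive constant multiple of $\tilde Z_j$.
Finally, $H^\free_{\nu,N}-H^\per_{\nu,N}=\frac12q|\Phi_N/\ell_N|^2$.
\end{proof}

\subsection{The density at the final scale}

For $r>0$, let
\[
 S=\{t\in\C^n:|\Im t|<r\},\qquad W(t)=e^{-r|\Re t|^3}.
\]
We fix $r$ so small that
\begin{equation}\label{eq:stability}
 |e^{-zt^4}|\le\tfrac32W(t)\qquad\big(t\in S,\ |z|\le1,\ \Re z\ge\tfrac1{20}\big).
\end{equation}
To see that this is possible, write $t=x+iy$. Then
$|t^4-|x|^4|\le C(r|x|^3+r^4)$ on $S$, so
$\Re(zt^4)-r|x|^3\ge\frac1{20}|x|^4-(C+1)r|x|^3-Cr^4\ge-C'r^4$.

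\begin{definition}\label{def:coord}
Let $\mu\in\C$, $u\in\C\setminus\{0\}$, $\delta\ge0$, and $\tau=u/|u|$. We say that $Z_j$
has \emph{coordinates} $(\mu,u,\delta)$ if $Z_j(0)\ne0$ and
\begin{equation}
 Z_j(x)=Z_j(0)\,e^{-\mu x^2/2}F(|u|^{1/4}x),\qquad F(t)=e^{-\tau t^4/4}+K(t),
\end{equation}
with
\begin{equation}\label{eq:norm}
 |K(t)|\le\delta|t|^6W(t)\qquad(t\in S).
\end{equation}
\end{definition}

The number $\delta$ is only an upper bound, and may be increased. In contrast, $\mu$ and
$u$ are determined by
\[
 -\log\big(Z_j(x)/Z_j(0)\big)=\tfrac12\mu x^2+\tfrac14ux^4+O(|x|^6)\qquad(x\to0).
\]
We denote these Taylor coefficients by $\mu_j=\mu_j(\nu)$ and $u_j=u_j(\nu)$. They are
holomorphic in $\nu$ wherever $Z_j(0)\neq0$, and they commute with complex conjugation.
The function $Z_0$ has coordinates $(\nu,g,0)$.

\begin{theorem}[Final scale]\label{thm:final}
Let $g$ be sufficiently small. There exist $\nu_c$, $A_d$, $g_\infty=g+O(g^2)$,
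$\nu^*_{c,N}$, and a positive real-analytic $m^2_\eps$, which obey \eqref{eq:mass},
\eqref{eq:amplitudes} and \eqref{eq:effcrit}, and there is a sequence
\begin{equation}\label{eq:deltaN}
 \delta_N=\begin{cases}O(N^{-3/2})&(d=4)\\ O(2^{-N})&(d>4),\end{cases}
\end{equation}
such that, in both of the following cases, $Z_N$ has coordinates $(\mu_N,u_N,\delta_N)$
with $\mu_N\in\R$ and $u_N>0$ for large $N$.
\begin{enumerate}
\item If $\nu=\nu_c+\eps$ with $\eps>0$ fixed, then $\mu_N\sim m_\eps^2L^{2N}$ and
$u_N=O(1)$.
\item If $\nu=\nu^*_{c,N}+y_Nv_N$ with $-\frac12\le y_N\le\bar y_N$, then
\begin{equation}\label{eq:final}
 \mu_N+q^*=y_N(1+o(1))+o(\hat u_N^{1/2}),\qquad u_N\sim\hat u_N .
\end{equation}
\end{enumerate}
\end{theorem}

\section{Proof of main results}\label{sec:pf}

For random vectors in $\R^n$, we write $X_N\Rightarrow X$ if $\E f(c_NX_N)\to\E f(X)$
whenever $c_N\to1$ and $f$ is continuous with at most exponential growth.

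\begin{lemma}\label{lem:integrals}
Let $T_N$ have density on $\R^n$ proportional to $e^{-a_N|t|^2/2}F_N(t)$, where
$|F_N(t)-e^{-|t|^4/4}|\le\delta_N|t|^6e^{-r|t|^3}$ and $\delta_N\to0$.
\begin{enumerate}
\item If $a_N\to s\in\R$, then $T_N\Rightarrow T$, where $T$ has law $\sigma_{n,s}$.
\item If $a_N\to+\infty$, then $a_N^{1/2}T_N\Rightarrow Y$.
\item If $a_N\to-\infty$ and $\delta_Ne^{C|a_N|^3}\to0$ for every $C$, then
$\E|T_N|^{2p}\sim|a_N|^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|F_N(t)|\le Ce^{-r|t|^3/2}$ for large $N$, part~(i) follows by dominated
convergence. So does part~(ii), because $a_N^{1/2}T_N$ has density proportional to
$e^{-|y|^2/2}F_N(a_N^{-1/2}y)$, and the second factor is bounded and tends to $1$.

For (iii), let $k\in\{0,2p\}$. Replacing $F_N$ by $e^{-|t|^4/4}$ changes
$\int|t|^ke^{|a_N||t|^2/2}F_N(t)dt$ by at most $C_p\delta_Ne^{C|a_N|^3}=o(1)$. The new
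integral is bounded away from zero, so we may make this replacement. Then $y=|T_N|^2$
has density proportional to $y^{n/2-1}e^{-(y-|a_N|)^2/4}$ on $(0,\infty)$, and its $p$th
moment is asymptotic to $|a_N|^p$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:massive}--\ref{thm:above}]
By Lemma~\ref{lem:density} and Theorem~\ref{thm:final}, Lemma~\ref{lem:integrals} applies
with
\[
 T_N=u_N^{1/4}\Phi_N/\ell_N,\qquad a_N=(\mu_N+q^*)/u_N^{1/2}.
\]
In particular,
\begin{equation}\label{eq:clt}
 (\mu_N+q^*)^{1/2}\,\Phi_N/\ell_N\Rightarrow Y\qquad\text{if }a_N\to+\infty.
\end{equation}
Theorem~\ref{thm:massive} follows from \eqref{eq:clt} and Theorem~\ref{thm:final}(i),
since $L^N/\ell_N=L^{dN/2}$. For Theorem~\ref{thm:above} we take $y_N=s_N$ in
\eqref{eq:final}. Then $\mu_N+q^*\sim s_N$ and $u_N\to0$, so \eqref{eq:clt} applies again.

For Theorem~\ref{thm:window} we take $y_N=s_N\hat u_N^{1/2}$. In each of the cases
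(a)--(c) this lies in $[-\frac12,\bar y_N]$ for large $N$, and \eqref{eq:final} gives
\[
 a_N=s_N(1+o(1))+o(1),\qquad \Phi_N/h_N=(1+o(1))T_N .
\]
Part~(i) and case~(a) follow from Lemma~\ref{lem:integrals}(i). In case~(b),
Lemma~\ref{lem:integrals}(ii) gives $\E|T_N|^{2p}\sim s_N^{-p}\E|Y|^{2p}$. In case~(c),
$|a_N|^3$ is $o(\log N)$ for $d=4$ and $o(N)$ for $d>4$, so \eqref{eq:deltaN} and
Lemma~\ref{lem:integrals}(iii) give $\E|T_N|^{2p}\sim|s_N|^p$. The lemma with $\delta_N=0$
and $a_N=s_N$ shows that $\Sigma_{n,2p}(s_N)$ has the same asymptotic behaviour in both
cases. This proves \eqref{eq:windowmoments}.
\end{proof}

\section{The RG flow: proof of Theorem~\ref{thm:final}}\label{sec:flow}

\subsection{The one-step estimate}

The next theorem is our only estimate on the RG map. Its small parameter $\kappa$ is the
variance of the fluctuation field in the variable $t$. We defer its proof to
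Section~\ref{sec:map}.

\begin{theorem}\label{thm:step}
There exist $c_0,C_0>0$, depending only on $d,n,L$, with the following property. Let
$\nu\in\C$, suppose that $Z_j$ has coordinates $(\mu,u,\delta)$, and let
$\kappa=|u|^{1/2}/(1+\mu)$. If
\begin{equation}\label{eq:hyp}
 |\arg u|\le\pi/3,\qquad|\arg(1+\mu)|\le\pi/3,\qquad|\kappa|\le c_0,\qquad\delta\le c_0,
\end{equation}
then $Z_{j+1}$ has coordinates $(\mu_+,u_+,\frac12\delta+C_0|\kappa|^3)$, where
\begin{align}
 L^{-2}\mu_+&=\mu+\frac{\eta u}{1+\mu}+O\big(|u|^{1/2}(|\kappa|^3+|\kappa|\delta)\big),
 \label{eq:mustep}\\
 \frac{u_+}{\rho u}&=1-\frac{Bu}{(1+\mu)^2}+O\big(|\kappa|^4+|\kappa|\delta\big).
 \label{eq:ustep}
\end{align}
\end{theorem}

We compare $u_j$ with the decreasing sequence
\[
 \bar u_j=\begin{cases}(g^{-1}+Bj)^{-1}&(d=4)\\ g\rho^j&(d>4),\end{cases}
\]
and we define $\delta_0=0$ and $\delta_{j+1}=\frac12\delta_j+C_0(5\bar u_j^{1/2})^3$. For
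$d=4$ we have $\bar u_j/\bar u_{j+1}=1+O(g)$, and for $d>4$ we have $\rho^{3/2}<\frac12$.
Therefore
\begin{equation}\label{eq:deltaj}
 \delta_j=\begin{cases}O(\bar u_j^{3/2})&(d=4)\\ O(g^{3/2}2^{-j})&(d>4),\end{cases}
\end{equation}
which implies \eqref{eq:deltaN}. We write $\kappa_j=|u_j|^{1/2}/(1+\mu_j)$. Whenever
Theorem~\ref{thm:step} applies with $\delta=\delta_j$ and $|\kappa_j|\le5\bar u_j^{1/2}$,
the third coordinate of $Z_{j+1}$ can be taken to be $\delta_{j+1}$.

\subsection{The flow with small mass}

Let $\D=\{z\in\C:|z|<\frac12\}$, and define
\[
 D_0=\C,\qquad D_{k+1}=\{\nu\in D_k:\mu_k(\nu)\in\D\}.
\]
The next lemma shows inductively that $\mu_k$ is holomorphic on $D_k$, so these sets are
well defined and open. For $d=4$, let $b_j=\bar u_j^2(1+\log(g/\bar u_j))$. Then
$\bar u_j^2\le b_j\le g\bar u_j$.

\begin{lemma}\label{lem:small}
For $\nu\in D_k$, the function $Z_k$ has coordinates $(\mu_k,u_k,\delta_k)$, with
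\begin{equation}\label{eq:apriori}
 u_k=\bar u_k(1+O(g)),\qquad |\mu_j|\le C\big(L^{-2(k-j)}+\bar u_j\big)\quad(j<k).
\end{equation}
For $d=4$, moreover, $u_k=\bar u_k+O(b_k)$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Let $\nu\in D_k$, and assume inductively that for all $j<k$
the function $Z_j$ has coordinates $(\mu_j,u_j,\delta_j)$ with
$|u_j/\bar u_j-1|\le\frac14$. Since $|\mu_j|<\frac12$, we have
$|\kappa_j|\le5\bar u_j^{1/2}$, and \eqref{eq:hyp} holds. Hence $Z_k$ has coordinates
$(\mu_k,u_k,\delta_k)$, and by \eqref{eq:mustep},
\begin{equation}\label{eq:muflow}
 L^{-2}\mu_{j+1}=\mu_j+\frac{\eta u_j}{1+\mu_j}+O(\bar u_j^2+\bar u_j\delta_j)
 =\mu_j+O(\bar u_j)\qquad(j<k).
\end{equation}
Iterating this downwards from $|\mu_{k-1}|<\frac12$ gives the bound on $\mu_j$ in
\eqref{eq:apriori}.

For $d=4$, \eqref{eq:ustep} and \eqref{eq:deltaj} give
$u_{j+1}^{-1}=u_j^{-1}+B+O(|\mu_j|+\bar u_j)$. Summation yields
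\[
 u_k^{-1}=\bar u_k^{-1}+O\Big(1+\sum_{j<k}\bar u_j\Big)
 =\bar u_k^{-1}+O\big(1+\log(g/\bar u_k)\big),
\]
so $u_k=\bar u_k+O(b_k)$. For $d>4$, the same two equations give
\begin{equation}\label{eq:uflow}
 u_{j+1}=\rho u_j\big(1+O(g2^{-j})\big)\qquad(j<k).
\end{equation}
In both cases $u_k=\bar u_k(1+O(g))$, with a constant independent of $k$. For small $g$
this advances the induction.
\end{proof}

We now construct the critical point and compute how $\mu_k$ depends on $\nu$. The
relative error is
\[
 e_k=\begin{cases}k^{-1}\log k&(d=4)\\ \rho^k+L^{-7k/4}&(d>4),\end{cases}
\]
and constants in $O(e_k)$ may depend on $g$ when $d=4$. Note that $\bar u_k=O(e_k)$ for
$k\ge2$.

\begin{proposition}\label{prop:critical}
There exist $\nu_c\in\R$ and $A_d>0$ obeying \eqref{eq:amplitudes}, and for $d>4$ a real
$g_\infty=g+O(g^2)$, such that the following hold.
\begin{enumerate}
\item The map $\mu_k:D_{k+1}\to\D$ is biholomorphic, $\bigcap_kD_k=\{\nu_c\}$, and
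$\mu_k(\nu_c)=O(\bar u_k)$.
\item If $\nu\in D_k$ is real and $\nu>\nu_c$, then $\mu_k(\nu)>-\frac12$.
\item As $k\to\infty$, uniformly in $\nu,\nu'\in D_k$,
\begin{equation}\label{eq:linear}
 \mu_k(\nu)-\mu_k(\nu')=\frac{\nu-\nu'}{v_k}\big(1+O(e_k)\big)+O(\bar u_k),
 \qquad u_k(\nu)\sim\hat u_k .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The critical point.} The map $\mu_0:D_1\to\D$ is the identity. Suppose that
$\mu_j:D_{j+1}\to\D$ is biholomorphic, with inverse $\mu_j^{-1}$, and let
\[
 f_j=L^{-2}\mu_{j+1}\circ\mu_j^{-1}:\D\to\C .
\]
By \eqref{eq:muflow}, $|f_j(z)-z|\le C\bar u_j<\frac18$. If $w\in\D$ then
$|L^{-2}w|<\frac18$. The equation $f_j(z)=L^{-2}w$ therefore has no solution with
$|z|\ge\frac14$, and by Rouch\'e's theorem it has exactly one with $|z|<\frac14$. Thus
$\mu_{j+1}:D_{j+2}\to\D$ is biholomorphic, and $|\mu_j|<\frac14$ on $D_{j+2}$.

By conjugation symmetry, $\mu_j^{-1}$ and $f_j$ are real on the real axis. The sets
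$\mu_j^{-1}([-\frac14,\frac14])$ are thus nested nonempty compact subsets of $\R$. Let
$\nu_c$ be a common point. It lies in every $D_k$, so $\mu_j(\nu_c)=O(\bar u_j)$ by
\eqref{eq:apriori}. At $\nu_c$, we multiply \eqref{eq:muflow} by $L^{-2j}$ and sum, to get
\[
 \nu_c=-\sum_{j\ge0}L^{-2j}\big(\eta\bar u_j+O(g^2)\big).
\]
Since $\bar u_j/g\le1$ and $\bar u_j/g\to\rho^j$ as $g\downarrow0$, the formula for
$\nu_c$ in \eqref{eq:amplitudes} follows from \eqref{eq:Green}.

\smallskip\noindent\emph{Differences.} By Cauchy's inequality, $f_j'=1+O(\bar u_j)$ and
$f_j''=O(\bar u_j)$ on $\{|z|\le\frac14\}$. For $\nu,\nu'\in D_k$ and $j\le k-2$,
\begin{equation}\label{eq:difference}
 \mu_{j+1}(\nu)-\mu_{j+1}(\nu')=L^2\lambda_j(\nu,\nu')\big(\mu_j(\nu)-\mu_j(\nu')\big),
\end{equation}
where $\lambda_j(\nu,\nu')$ is the mean of $f_j'$ over the segment from $\mu_j(\nu')$ to
$\mu_j(\nu)$. For small $g$ this mean has modulus at least $L^{-1/4}$, and it is positive
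when $\nu,\nu'$ are real. In particular,
\begin{equation}\label{eq:backward}
 |\mu_j(\nu)-\mu_j(\nu_c)|\le L^{-7(k-1-j)/4}\qquad(\nu\in D_k,\ j<k).
\end{equation}
The case $j=0$ shows that $D_k$ shrinks to $\nu_c$, which completes the proof of (i). For
real $\nu>\nu_c$ in $D_k$ with $k\ge1$, positivity gives
$\mu_{k-1}(\nu)>\mu_{k-1}(\nu_c)\ge-Cg$, and (ii) follows from \eqref{eq:muflow}. For
$k=0$, (ii) holds because $\nu_c=O(g)$.

Let $\lambda_j=f_j'(\mu_j(\nu_c))>0$. By \eqref{eq:backward} and the bound on $f_j''$,
\[
 \lambda_j(\nu,\nu')=\lambda_j\big(1+O(\bar u_jL^{-7(k-j)/4})\big),
 \qquad\text{and}\qquad \sum_{j<k}\bar u_jL^{-7(k-j)/4}=O(e_k).
\]
We use \eqref{eq:difference} for $j\le k-2$ and \eqref{eq:muflow} for $j=k-1$, and obtain
\begin{equation}\label{eq:product}
 \mu_k(\nu)-\mu_k(\nu')=(\nu-\nu')L^{2k}\Big(\prod_{j\le k-2}\lambda_j\Big)
 \big(1+O(e_k)\big)+O(\bar u_k).
\end{equation}

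\smallskip\noindent\emph{The case $d=4$.} By \eqref{eq:muflow} and Lemma~\ref{lem:small},
$f_j(z)=z+\eta\bar u_j/(1+z)+O(b_j)$ on $\D$. Cauchy's inequality and
$\mu_j(\nu_c)=O(\bar u_j)$ then give
\[
 \lambda_j=1-\eta\bar u_j+O(b_j)=(\bar u_{j+1}/\bar u_j)^{\hat\gamma}\big(1+O(b_j)\big),
\]
since $\bar u_{j+1}/\bar u_j=(1+B\bar u_j)^{-1}$ and $\eta=\hat\gamma B$. Comparison with
an integral shows that $\sum_{j\ge0}b_j=O(g)$ and $\sum_{j\ge k-1}b_j=O(e_k)$. Hence the
product in \eqref{eq:product} is $c(Bgk)^{-\hat\gamma}(1+O(e_k))$ for some $c=1+O(g)$.
The first formula in \eqref{eq:linear} follows with $A_4=c^{-1}(Bg/\log L^2)^{\hat\gamma}$.
The second follows from Lemma~\ref{lem:small}.

\smallskip\noindent\emph{The case $d>4$.} Here $\lambda_j=1+O(g\rho^j)$, so the first
formula in \eqref{eq:linear} holds with $A_d=\prod_{j\ge0}\lambda_j^{-1}=1+O(g)$. By
\eqref{eq:uflow}, the limit $g_\infty=\lim_j\rho^{-j}u_j(\nu_c)$ exists and is
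$g+O(g^2)$. Also, $\rho^{-k}u_k(\nu)=\rho^{-j}u_j(\nu)(1+O(2^{-j}))$ for $\nu\in D_k$ and
$j\le k$. We let $k\to\infty$, using that $u_j$ is continuous and $D_k$ shrinks to
$\nu_c$, and then let $j\to\infty$. This gives $\rho^{-k}u_k(\nu)\to g_\infty$, uniformly
on $D_k$.
\end{proof}

\subsection{The flow with large mass}

Once the mass is positive and of order $1$, it grows geometrically and the fluctuations
become negligible.

\begin{lemma}\label{lem:large}
Let $D_k^+$ be the open set of $\nu\in D_k$ with $|\mu_k|>\frac13$ and
$|\arg\mu_k|<\frac\pi6$. For $\nu\in D_k^+$ and $j=k+i\ge k$, the function $Z_j$ has
coordinates $(\mu_j,u_j,\delta_j)$, with
\begin{equation}\label{eq:large}
 \mu_j=L^{2i}\mu_k\big(1+O(\bar u_k)\big),\qquad u_j=\rho^iu_k\big(1+O(\bar u_k^{1/2})\big).
\end{equation}
Moreover, $L^{-2j}\mu_j$ converges uniformly on $D_k^+$ as $j\to\infty$.
\end{lemma}

\begin{proof}
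Assume inductively that, up to scale $j$, the coordinates exist and the two relative
errors in \eqref{eq:large} are at most $\frac14$. Then $|\arg u_j|$ and $|\arg\mu_j|$ are
at most $\pi/3$, so $|\arg(1+\mu_j)|\le\pi/3$. Also
$|1+\mu_j|\ge|\mu_j|\ge\frac14L^{2i}$ and $|u_j|\le(\frac54)^2\rho^i\bar u_k$. Since
$\rho^i\bar u_k\le L^{2i}\bar u_j$, we get $|\kappa_j|\le5\bar u_j^{1/2}L^{-i}$.
Theorem~\ref{thm:step} therefore provides coordinates at scale $j+1$, with
\[
 L^{-2(i+1)}\mu_{j+1}-L^{-2i}\mu_j=O(\bar u_kL^{-2i}),\qquad
 u_{j+1}=\rho u_j\big(1+O(\bar u_k^{1/2}L^{-i})\big).
\]
The errors are summable in $i$. This proves \eqref{eq:large} at scale $j+1$ with constants
independent of $j$ and $k$, which advances the induction for small $g$. It also proves the
uniform convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:final}}

For real $\nu\ne\nu_c$, let the \emph{exit scale} $k=k(\nu)$ be defined by
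$\nu\in D_k\setminus D_{k+1}$. Each $D_j$ is a neighbourhood of $\nu_c$, so $k\to\infty$
as $\nu\to\nu_c$. In this limit, \eqref{eq:muflow} and \eqref{eq:linear} with
$\nu'=\nu_c$ give
\begin{equation}\label{eq:exit}
 \tfrac12\le|\mu_k|\le L^2,\qquad \mu_k\sim(\nu-\nu_c)/v_k .
\end{equation}
For every $\nu>\nu_c$, Proposition~\ref{prop:critical}(ii) gives $\mu_k\ge\frac12$, so
$\nu\in D_k^+$. For real $\nu$, the coefficients $\mu_j,u_j$ in Lemmas~\ref{lem:small} and
\ref{lem:large} are real, and $u_j>0$.

\begin{proof}[Proof of Theorem~\ref{thm:final}(i)]
Let $\nu=\nu_c+\eps$, with exit scale $k$. By Lemma~\ref{lem:large}, $Z_N$ has coordinates
for $N\ge k$, the sequence $u_N$ is bounded, and
\[
 m_\eps^2=\lim_{N\to\infty}L^{-2N}\mu_N(\nu_c+\eps)=L^{-2k}\mu_k\big(1+O(\bar u_k)\big)>0 .
\]
This is a uniform limit of holomorphic functions on the neighbourhood $D_k^+$ of $\nu$, so
it is analytic in $\eps$. As $\eps\downarrow0$, \eqref{eq:exit} gives
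$m_\eps^2\sim\eps/(L^{2k}v_k)$ and $\eps\asymp v_k$. The latter implies
$k\log L^2\sim\log\eps^{-1}$, and \eqref{eq:mass} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:final}(ii)]
We first locate the windows. Let $\tilde\nu^\per_N=\nu_c$ and
$\tilde\nu^\free_N=\mu_{N-1}^{-1}(-qL^{-2})$. These are real points of $D_N$, and by
Proposition~\ref{prop:critical}(i) and \eqref{eq:muflow},
\begin{equation}\label{eq:centre}
 \mu_N(\tilde\nu_N^*)=-q^*+O(\bar u_N).
\end{equation}
By \eqref{eq:linear}, $\tilde\nu^\free_N=\nu_c-qv_N(1+O(e_N))$. For $d\ge8$ we define
$\nu^\free_{c,N}=\tilde\nu^\free_N$, which obeys \eqref{eq:effcrit}. For $4\le d\le7$ we
have $e_N=o(\hat u_N^{1/2})$. In every case, therefore,
\begin{equation}\label{eq:centre2}
 \nu^*_{c,N}=\tilde\nu^*_N+o(\hat u_N^{1/2})\,v_N .
\end{equation}

Now let $\nu=\nu^*_{c,N}+y_Nv_N$, and note that $\nu\to\nu_c$. By passing to subsequences,
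it suffices to consider two cases.

Suppose first that $\nu\in D_N$. Then $Z_N$ has coordinates by Lemma~\ref{lem:small}, and
\eqref{eq:final} follows from \eqref{eq:linear} with $\nu'=\tilde\nu_N^*$, together with
\eqref{eq:centre}, \eqref{eq:centre2} and $\bar u_N=o(\hat u_N^{1/2})$.

Suppose instead that $\nu\notin D_N$. Then the exit scale satisfies $k<N$ and
$k\to\infty$. Since $v_j/v_{j+1}\to L^2\ge4$, \eqref{eq:exit} gives
\[
 |\nu-\nu_c|/v_N\ge\big(\tfrac12-o(1)\big)\big(L^2-o(1)\big)^{N-k}\ge2-o(1).
\]
On the other hand, $(\nu-\nu_c)/v_N=y_N-q^*+o(1)$, and $-\frac32\le y_N-q^*\le\bar y_N$.
Hence $y_N-q^*\ge2-o(1)$, so $\nu>\nu_c$ and Lemma~\ref{lem:large} applies. Also
$N-k=O(\sqrt N)$ when $d=4$. Consequently $L^{2k}v_k\sim L^{2N}v_N$ and
$\rho^{N-k}\hat u_k\sim\hat u_N$; for $d>4$ these are equalities. By \eqref{eq:large},
\eqref{eq:linear} and \eqref{eq:exit},
\[
 u_N\sim\rho^{N-k}u_k\sim\hat u_N,\qquad
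 \mu_N\sim L^{2(N-k)}\mu_k\sim\frac{\nu-\nu_c}{v_N}\sim y_N-q^* .
\]
This proves \eqref{eq:final}.
\end{proof}

\section{The RG map: proof of Theorem~\ref{thm:step}}\label{sec:map}

Let $F=I+K$ be as in Definition~\ref{def:coord}, with $I(t)=e^{-\tau t^4/4}$ and
$\Re\tau\ge\frac12$. We take $c_0$ as small as needed without further comment. For
$\zeta\in\cH$ we have $\sum_i(\ell_1x+\zeta_i)^2=L^2x^2+|\zeta|^2$. The substitution
$\xi=|u|^{1/4}\zeta$ in \eqref{eq:recursion} therefore gives, with a constant $c\ne0$,
\begin{equation}\label{eq:ZG}
 Z_{j+1}(x)=c\,e^{-L^2\mu x^2/2}\,G(|u|^{1/4}\ell_1x),\qquad
 G(t)=\E_\kappa\prod_{i=1}^MF(t+\xi_i).
\end{equation}
Here $\E_\kappa$ is integration over $\xi\in\cH$ against $e^{-|\xi|^2/(2\kappa)}d\xi$,
normalised so that $\E_\kappa1=1$. By analytic continuation, its moments are given by the
usual Gaussian formulas. Since $\Re(1/\kappa)\ge1/(2|\kappa|)$ by \eqref{eq:hyp},
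\begin{equation}\label{eq:moments}
 |\E_\kappa f|\le C_k|\kappa|^k\qquad\text{whenever }|f(\xi)|\le|\xi|^{2k}.
\end{equation}

We say that a holomorphic function on $\frac34S$ is $\cO(E)$ if, for every $a<M$, it is
bounded there by $C_aE\,W(t)^a$. This property is preserved under multiplication by a
holomorphic function bounded by $Ce^{C|t|^2}$, and in particular by a polynomial of
bounded degree with bounded coefficients.

\subsection{Expansion of the Gaussian integral}

By \eqref{eq:stability}, \eqref{eq:norm} and Cauchy's inequality, for every $a<1$ each
derivative of $I$ is bounded on $\frac34S$ by a constant times $W^a$, and each derivative
of $K$ by a constant times $\delta W^a$. The constants depend on $a$ and on the order of
the derivative. Since $x\mapsto|x|^3$ is convex and $\sum_i\xi_i=0$,
\[
 \prod_{i=1}^MW(t+\xi_i)\le W(t)^M\qquad(\xi\in\cH).
\]
Let $\Psi_0=\prod_iI(t+\xi_i)$ and $\Psi_1=\prod_iF(t+\xi_i)-\Psi_0$. It follows that,
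uniformly in $\xi\in\cH$, each $\xi$-derivative of $\Psi_0$ is $\cO(1)$ and each
$\xi$-derivative of $\Psi_1$ is $\cO(\delta)$. We apply Taylor's theorem at $\xi=0$, to
order $7$ for $\Psi_0$ and to order $1$ for $\Psi_1$. Odd terms have expectation zero, so
\eqref{eq:moments} gives
\begin{equation}\label{eq:expansion}
 G=I^M\,\Pi+(F^M-I^M)+\cO\big(|\kappa|^4+|\kappa|\delta\big),
\end{equation}
where $\Pi(t)$ is the expectation of the Taylor polynomial of degree $6$ of $\Psi_0/I^M$.

To compute $\Pi$, write $\Psi_0/I^M=e^{-U_2-U_3-U_4}$, where $U_k$ is the part of
$\frac\tau4\sum_i(t+\xi_i)^4$ of degree $k$ in $\xi$ and degree $4-k$ in $t$. There is no
$U_1$, because $\sum_i\xi_i=0$. Thus
\begin{equation}\label{eq:PiU}
 \Pi=1-\E_\kappa U_2+\E_\kappa\big(\tfrac12U_2^2-U_4\big)
 +\E_\kappa\big(U_2U_4+\tfrac12U_3^2-\tfrac16U_2^3\big).
\end{equation}
We have $U_2=\frac\tau2\sum_i\xi_i\cdot\mathsf A\xi_i$ with
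$\mathsf A=t^2\mathrm{Id}+2tt^{\mathsf T}$, and
\[
 \tr\mathsf A=(n+2)t^2,\qquad\tr\mathsf A^2=(n+8)t^4 .
\]
An orthogonal change of basis in the index $i$ identifies $\cH$ with $(\R^n)^{M-1}$, and
makes $U_2$ a sum of $M-1$ independent terms. Each has mean $\frac12\tau\kappa\tr\mathsf A$
and variance $\frac12\tau^2\kappa^2\tr\mathsf A^2$. Hence $\E_\kappa U_2=\alpha_0t^2$ and
$\frac12\E_\kappa U_2^2=(\beta_0+\frac12\alpha_0^2)t^4$, where
\[
 \alpha_0=\tfrac12M\eta\tau\kappa,\qquad\beta_0=\tfrac14MB\tau^2\kappa^2 .
\]
The last expectation in \eqref{eq:PiU} is of order $\kappa^3$, and has terms of degree $2$
and $6$ in $t$ only. Therefore
\begin{equation}\label{eq:Pi}
 \Pi(t)=1+O(|\kappa|^2)-\big(\alpha_0+O(|\kappa|^3)\big)t^2
 +\big(\beta_0+\tfrac12\alpha_0^2\big)t^4+O(|\kappa|^3)\,t^6,
\end{equation}
where the $O(\cdot)$ terms do not depend on $t$.

\subsection{The coupling constants}

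By $O(n)$-invariance, the Taylor series of $G/I^M$ is a power series in $t^2$. Since
$F^M-I^M$ vanishes to sixth order at $0$, it follows from \eqref{eq:expansion} and
Cauchy's inequality that the coefficients of $1,t^2,t^4$ in $G/I^M$ and in $\Pi$ differ by
$O(|\kappa|^4+|\kappa|\delta)$. In particular, $G(0)=1+O(|\kappa|^2+|\kappa|\delta)$ is
not zero. We define $\alpha$ and $\beta$ by
\begin{equation}\label{eq:alphabeta}
 \frac{G(t)}{G(0)I(t)^M}=1-\alpha t^2+\big(\beta+\tfrac12\alpha^2\big)t^4+O(|t|^6)
 =e^{-\alpha t^2+\beta t^4}+O(|t|^6)\qquad(t\to0).
\end{equation}
Comparison with \eqref{eq:Pi} gives
\[
 \alpha=\alpha_0+O\big(|\kappa|^3+|\kappa|\delta\big),\qquad
 \beta=\beta_0+O\big(|\kappa|^4+|\kappa|\delta\big).
\]
Let $\theta=1-4\beta/(M\tau)$, so that $I^Me^{\beta t^4}=e^{-M\tau\theta t^4/4}$. By
\eqref{eq:ZG}, the new coupling constants are
\[
 \mu_+=L^2\big(\mu+2|u|^{1/2}\alpha/M\big),\qquad u_+=\rho u\theta .
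\]
Since $|u|^{1/2}\tau\kappa=u/(1+\mu)$ and $\tau\kappa^2=u/(1+\mu)^2$, this proves
\eqref{eq:mustep} and \eqref{eq:ustep}.

\subsection{Contraction of the remainder}

Let $\omega=(M|\theta|)^{-1/4}$, so that $|u|^{1/4}\ell_1=\omega|u_+|^{1/4}$. By
\eqref{eq:ZG}, the remainder of $Z_{j+1}$ in Definition~\ref{def:coord} is
\[
 K_+(t)=\tilde K(\omega t),\qquad
 \tilde K(t)=e^{\alpha t^2}\frac{G(t)}{G(0)}-I(t)^Me^{\beta t^4}.
\]
By \eqref{eq:alphabeta}, $\tilde K$ vanishes to sixth order at $0$.

Let $E=|\kappa|^3+|\kappa|\delta+\delta^2$. We have $I^{M-1}K=\cO(\delta)$ and
$F^M-I^M=MI^{M-1}K+\cO(\delta^2)$. With \eqref{eq:expansion} and the comparison of
coefficients made above, this gives
\[
 G/G(0)=I^M\big(1-\alpha t^2+(\beta+\tfrac12\alpha^2)t^4\big)+MI^{M-1}K+\cO(E).
\]
We multiply by $e^{\alpha t^2}=1+\alpha t^2+\frac12\alpha^2t^4+O(|\kappa|^3e^{|t|^2})$.
Since $\alpha=O(|\kappa|)$ and $\beta=O(|\kappa|^2+|\kappa|\delta)$, the result is
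\[
 e^{\alpha t^2}G/G(0)=I^M(1+\beta t^4)+MI^{M-1}K+\cO(E).
\]
By \eqref{eq:stability}, $I^Me^{s\beta t^4}=(Ie^{s\beta t^4/M})^M$ is $\cO(1)$ uniformly in
$s\in[0,1]$. Taylor's theorem in $s$ then shows that
$I^Me^{\beta t^4}=I^M(1+\beta t^4)+\cO(|\beta|^2)$, and $|\beta|^2=O(E)$. We conclude that
\begin{equation}\label{eq:Ktilde}
 \tilde K=MI^{M-1}K+R,\qquad R=\cO(E).
\end{equation}
The function $R$ vanishes to sixth order at $0$, because $\tilde K$ and $K$ do.

It remains to rescale. Since $M\ge16$ and $\theta$ is close to $1$,
\[
 \omega\le\tfrac34,\qquad \tfrac34M\omega^3\ge1,\qquad \tfrac32M\omega^6\le\tfrac25 .
\]
Let $t\in S$. The first two inequalities give $\omega t\in\frac34S$ and
$|R(\omega t)|\le CE\,W(\omega t)^{3M/4}\le CE\,W(t)$. This improves to
\begin{equation}\label{eq:Rbound}
 |R(\omega t)|\le CE\,|t|^6W(t),
\end{equation}
trivially for $|t|\ge r$, and for $|t|<r$ by the Schwarz lemma on the complex line through
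$0$ and $t$. For the linear term in \eqref{eq:Ktilde}, we apply \eqref{eq:stability} with
$z=\frac14(M-1)\omega^4\tau$, and \eqref{eq:norm} with $W\le1$. This gives
\begin{equation}\label{eq:contraction}
 M\,|I(\omega t)|^{M-1}|K(\omega t)|\le\tfrac32M\omega^6\,\delta|t|^6W(t)
 \le\tfrac25\,\delta|t|^6W(t).
\end{equation}
By \eqref{eq:Ktilde}--\eqref{eq:contraction},
$|K_+(t)|\le(\frac25\delta+CE)|t|^6W(t)$ on $S$. For small $c_0$ we have
$\frac25\delta+CE\le\frac12\delta+C|\kappa|^3$. This proves Theorem~\ref{thm:step}, and
with it Theorems~\ref{thm:massive}--\ref{thm:above}. \qed

\begin{thebibliography}{99}

\bibitem{BBS}
R.~Bauerschmidt, D.C.~Brydges and G.~Slade.
\emph{Introduction to a Renormalisation Group Method}.
Lecture Notes in Mathematics 2242, Springer, 2019.

\bibitem{Bleher77}
P.M.~Bleher.
On second order phase transitions in Dyson's asymptotically hierarchical models.
\emph{Uspekhi Mat. Nauk} {\bf 32} (1977), 243--244.

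\bibitem{Bleher10}
P.M.~Bleher.
Critical phenomena in the Dyson hierarchical model and renormalization group.
arXiv:1010.5855.

\bibitem{BS}
P.M.~Bleher and Ya.G.~Sinai.
Investigation of the critical point in models of the type of Dyson's hierarchical models.
\emph{Commun. Math. Phys.} {\bf 33} (1973), 23--42.

\bibitem{Dyson}
F.J.~Dyson.
Existence of a phase-transition in a one-dimensional Ising ferromagnet.
\emph{Commun. Math. Phys.} {\bf 12} (1969), 91--107.

\bibitem{GK82}
K.~Gaw\c{e}dzki and A.~Kupiainen.
Triviality of $\varphi^4_4$ and all that in a hierarchical model approximation.
\emph{J. Stat. Phys.} {\bf 29} (1982), 683--698.

\bibitem{GK83}
K.~Gaw\c{e}dzki and A.~Kupiainen.
Non-Gaussian fixed points of the block spin transformation. Hierarchical model
approximation.
\emph{Commun. Math. Phys.} {\bf 89} (1983), 191--220.

\bibitem{Hara}
T.~Hara.
A rigorous control of logarithmic corrections in four-dimensional $\varphi^4$ spin
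systems. I. Trajectory of effective Hamiltonians.
\emph{J. Stat. Phys.} {\bf 47} (1987), 57--98.

\bibitem{MPS}
E.~Michta, J.~Park and G.~Slade.
Boundary conditions and universal finite-size scaling for the hierarchical $|\varphi|^4$
model in dimensions 4 and higher.
arXiv:2306.00896.

\bibitem{Park}
J.~Park.
Torus scaling limits and the plateau of the critical weakly coupled $|\varphi|^4$ model
in $d\ge4$.
arXiv:2511.06321.

\bibitem{PS}
J.~Park and G.~Slade.
Boundary conditions and the two-point function plateau for the hierarchical $|\varphi|^4$
model in dimensions 4 and higher.
arXiv:2405.17344.

\bibitem{Zinn}
J.~Zinn-Justin.
\emph{Quantum Field Theory and Critical Phenomena}.
5th edition, Oxford University Press, 2021.

\end{thebibliography}
\end{document}
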